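\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ov}{\overline}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Keeler's criterion for noncommutative ampleness]
{A short proof of Keeler's criterion for noncommutative ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

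\begin{abstract}
Chan's twisted multi-homogeneous coordinate rings are built from finitely many
commuting invertible bimodules on a projective scheme, subject to a one-sided
ampleness condition. Keeler found a criterion for this condition and deduced that it
is left-right symmetric, by reduction to his earlier theorem on a single bimodule.
We give a short direct proof for any number of bimodules, including one. After the
standard translation into numerical classes, each direction of the criterion follows
from one elementary inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective scheme over an algebraically closed field $k$. An ample
invertible sheaf $\LL$ on $X$ gives a graded ring whose graded modules, taken modulo
torsion, recover the quasi-coherent sheaves on $X$. Twisting the multiplication by an
automorphism $\gs$ of $X$ produces the twisted homogeneous coordinate rings of
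noncommutative projective geometry. Artin and Van den Bergh \cite{AV} showed that such
a ring is right noetherian, and still recovers the sheaves on $X$, provided that the
products $\LL\otimes\gs^*\LL\otimes\dots\otimes(\gs^{m-1})^*\LL$ satisfy Serre
vanishing. In that case $\LL$ is called right $\gs$-ample.

Chan \cite{Chan} extended the construction to $s$ commuting pairs $(\LL_i,\gs_i)$. The
twisted products $\LL_{\ov m}$ are now indexed by $\ov m\in\NN^s$, and the vanishing
condition is called right NC-ampleness; see Definition~\ref{def:NC}. Keeler determined
when it holds, first for $s=1$ \cite[Theorem~1.3]{Ke1} and then in general
\cite[Theorem~2.7, Corollary~2.8]{Ke2}. The purpose of this paper is to give a simpler
proof of his result.

\begin{theorem}[see Theorem~\ref{th:main}, Corollary~\ref{cor:leftright}]
\label{th:intro}
For commuting pairs $(\LL_1,\gs_1),\dots,(\LL_s,\gs_s)$ on $X$, these three conditions
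are equivalent.
\begin{enumerate}
\item The collection is right NC-ample.
\item The collection is left NC-ample.
\item Each $\gs_i$ is quasi-unipotent, and there is an $\ov m_0\in\NN^s$ such that
$\LL_{\ov m}$ is ample whenever $\ov m\geq\ov m_0$.
\end{enumerate}
\end{theorem}

The characteristic is arbitrary, and $X$ may be reducible or nonreduced.

The proof in \cite{Ke2} uses the theory of ample filters \cite{Ke3} to reduce to the
case $s=1$, where most of the work lies. There, the necessity of quasi-unipotence
\cite[\S3]{Ke1} is obtained from the Perron--Frobenius theorem for cones \cite{V},
Riemann--Roch on a curve, the noetherian theorem of \cite{AV}, and the theorem of
Stephenson and Zhang on the growth of noetherian graded rings \cite{SZ}. A second
route, sketched in \cite[\S3]{Ke1} and developed by Keeler and Retert \cite[\S4]{KR},
avoids rings by combining \cite{V} with matching upper and lower estimates from the
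Jordan form. Sufficiency \cite[\S4]{Ke1} uses Carath\'eodory's lemma on cones, followed
by an induction on the order of nilpotence of the divisor class to be dominated.

We replace these arguments by two inequalities. Write $D\preceq E$ when $E-D$ is nef,
and let $Q$ be the action on numerical classes of a suitable monomial in the $\gs_i$.
For necessity, the class $A$ of a sufficiently large $\LL_{\ov m}$ satisfies
\[
(1-\eps)A\preceq QA,
\]
which bounds the eigenvalues of $Q^{-1}$ directly. For sufficiency, $Q$ is unipotent on
a space of dimension $\rho$, and expanding $(1-Q^j)^\rho=0$ gives, for nef $A$,
\[
NA\preceq 2^\rho\,(A+QA+\dots+Q^{\rho N}A).
\]
Apart from basic properties of ample sheaves, we use only four classical theorems,
stated as (A)--(D) in Section~\ref{S:main}. None of them concerns automorphisms of $X$.
No result on $\gs$-ampleness or ample filters is assumed, and the theorem of \cite{Ke1}
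is recovered in Section~\ref{S:cons}.

What is new is the use of these two inequalities; the surrounding framework is
Keeler's. The translation into numerical classes by Fujita's theorem comes from
\cite[Proposition~2.3]{Ke1}, and Castelnuovo--Mumford regularity is applied to such
families of sheaves in \cite{Ke4}. The passage between left and right, and between the
$\gs_i$ and their monomials, follows \cite{Ke2}. Kronecker's theorem already plays the
same role in \cite[Lemma~5.3]{AV}. Bounding eigenvalues by an inequality at a single
positive vector is the elementary half of the Collatz--Wielandt principle \cite{Co}.

\section{NC-ampleness is divergence in the nef order}\label{S:main}

For our purposes an \emph{invertible bimodule} $\LL_\gs$ is a pair consisting of an
invertible sheaf $\LL$ on $X$ and an automorphism $\gs$ of $X$. Such pairs are
multiplied by the rule $\LL_\gs\calM_\tau=(\LL\otimes\gs^*\calM)_{\tau\gs}$, which is
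associative up to isomorphism. Throughout this section we fix invertible bimodules
$(\LL_1)_{\gs_1},\dots,(\LL_s)_{\gs_s}$ that \emph{commute}, meaning that
\[
\gs_i\gs_j=\gs_j\gs_i,\qquad
\LL_i\otimes\gs_i^*\LL_j\cong\LL_j\otimes\gs_j^*\LL_i
\qquad\text{for all } i,j.
\]
For $\ov m=(m_1,\dots,m_s)\in\NN^s$, put $\gs^{\ov m}=\gs_1^{m_1}\cdots\gs_s^{m_s}$, and
let $\LL_{\ov m}$ be the invertible sheaf underlying the product
$(\LL_1)_{\gs_1}^{m_1}\cdots(\LL_s)_{\gs_s}^{m_s}$. Since the factors may be reordered,
\begin{equation}\label{eq:sheaves}
\LL_{\ov m+\ov n}\cong\LL_{\ov m}\otimes(\gs^{\ov m})^*\LL_{\ov n}.
\end{equation}
We order $\NN^s$ coordinatewise and write $\ov e_1,\dots,\ov e_s$ for its standard
generators. A statement holds \emph{for $\ov m\gg0$} if there is an $\ov m_0$ such that
it holds for all $\ov m\geq\ov m_0$.

\begin{definition}\label{def:NC}
The collection $\{(\LL_i)_{\gs_i}\}$ is \emph{right NC-ample} if each coherent sheaf
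$\F$ satisfies
\[
H^q(X,\F\otimes\LL_{\ov m})=0\qquad(q>0,\ \ov m\gg0).
\]
It is \emph{left NC-ample} if each coherent sheaf $\F$ satisfies
\[
H^q(X,\LL_{\ov m}\otimes(\gs^{\ov m})^*\F)=0\qquad(q>0,\ \ov m\gg0).
\]
\end{definition}

This is \cite[Definition~2.2]{Ke2} with the bimodule actions written out. In the first
condition we have dropped a pushforward by $\gs^{\ov m}$, which does not change
cohomology. Inverting the automorphisms interchanges the two conditions.

\begin{lemma}[cf.\ {\cite[Lemma~2.3]{Ke2}}]\label{lem:invert}
The bimodules $((\gs_i^{-1})^*\LL_i)_{\gs_i^{-1}}$ commute, and the sheaves underlying
their products are $\LL'_{\ov m}=(\gs^{-\ov m})^*\LL_{\ov m}$. They form a right
NC-ample collection exactly when $\{(\LL_i)_{\gs_i}\}$ is left NC-ample.
\end{lemma}

\begin{proof}
Exchange $\ov m$ and $\ov n$ in \eqref{eq:sheaves} and pull back by
$\gs^{-\ov m-\ov n}$ to get
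\[
\LL'_{\ov m+\ov n}\cong\LL'_{\ov m}\otimes(\gs^{-\ov m})^*\LL'_{\ov n}.
\]
Taking $\ov m,\ov n$ to be $\ov e_i,\ov e_j$ in both orders gives commutativity, and
induction identifies the products. The last assertion holds because
$\LL_{\ov m}\otimes(\gs^{\ov m})^*\F$ is the pullback of $\F\otimes\LL'_{\ov m}$ by the
automorphism $\gs^{\ov m}$.
\end{proof}

Fix a very ample sheaf $\OO_X(1)$. An invertible sheaf is \emph{nef} if it has
nonnegative degree on every integral curve in $X$. Let $A^1_{\Num}(X)$ be the quotient
of $\Pic X$ by the sheaves of degree zero on every integral curve. Here are the results
we quote.

\begin{enumerate}
\item[(A)] (Theorem of the base \cite[p.~305, Remark~3]{Kl}.) The group $A^1_{\Num}(X)$
is free abelian of finite rank $\rho$.
\item[(B)] (Castelnuovo--Mumford \cite[Lecture~14]{Mu}.) A coherent sheaf $\F$ with
$H^q(X,\F(-q))=0$ for all $q>0$ is globally generated.
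\item[(C)] (Fujita \cite[Theorem~1]{Fuj}; see also \cite[Theorem~1.4.35]{La}.) Given a
coherent sheaf $\F$, there is an integer $c$ such that $H^q(X,\F(c)\otimes\calN)=0$ for
all $q>0$ and all nef invertible sheaves $\calN$.
\item[(D)] (Kronecker \cite{Kr}.) If all eigenvalues of a matrix in $\GL_\rho(\ZZ)$ have
absolute value at most $1$, then they are roots of unity.
\end{enumerate}

Put $V=A^1_{\Num}(X)\otimes\RR$. Each integral curve $C$ defines a functional
$D\mapsto(D.C)$ on $V$. These functionals take integer values on the lattice
$A^1_{\Num}(X)$ and separate its points, so they span $V^*$. For $D,E\in V$, write
$D\preceq E$ if $(D.C)\leq(E.C)$ for all $C$. An automorphism of $X$ acts on $V$ by
pullback, through an element of $\GL_\rho(\ZZ)$. The action preserves $\preceq$, since
the automorphism permutes the curves. The automorphism, or its action, is
\emph{quasi-unipotent} if all the eigenvalues are roots of unity, and \emph{unipotent}
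if they all equal $1$.

By an \emph{ample class} we mean the class of an ample invertible sheaf. Globally
generated invertible sheaves are nef, and hence so are ample ones. If $A$ is an ample
class and $E\in V$, then
\begin{equation}\label{eq:unit}
-cA\preceq E\preceq cA\qquad\text{for some } c\in\NN.
\end{equation}
Indeed, when $E$ lies in the lattice, the definition of ampleness shows that $cA\pm E$
are classes of globally generated sheaves for large $c$. The general case follows by
taking linear combinations.

We say that a family $(E_{\ov m})_{\ov m\in\NN^s}$ in $V$ \emph{tends to infinity} if,
for each $E\in V$, we have $E\preceq E_{\ov m}$ for $\ov m\gg0$. By \eqref{eq:unit}, it
is enough to test this on the positive integer multiples of one ample class.

\begin{proposition}[cf.\ {\cite[Proposition~2.3]{Ke1}}]\label{prop:infinity}
Let $D_{\ov m}\in V$ be the class of $\LL_{\ov m}$. The collection
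$\{(\LL_i)_{\gs_i}\}$ is right NC-ample if and only if $D_{\ov m}$ tends to infinity.
In that case $\LL_{\ov m}$ is ample for $\ov m\gg0$.
\end{proposition}

\begin{proof}
Assume right NC-ampleness and let $c\in\NN$. Apply the definition to
$\F=\bigoplus_{q=1}^{\dim X}\OO_X(-c-q)$. By (B), the sheaf $\LL_{\ov m}(-c)$ is
globally generated, hence nef, for $\ov m\gg0$. Thus $D_{\ov m}$ tends to infinity. The
case $c=1$ shows that, for $\ov m\gg0$, the sheaf $\LL_{\ov m}$ is the tensor product of
$\OO_X(1)$ and a globally generated invertible sheaf, and so is ample.

Conversely, assume that $D_{\ov m}$ tends to infinity. Given $\F$, take $c$ as in (C).
For $\ov m\gg0$ the sheaf $\calN=\LL_{\ov m}(-c)$ is nef, so
$\F\otimes\LL_{\ov m}\cong\F(c)\otimes\calN$ has no higher cohomology.
\end{proof}

The next two lemmas treat the two inequalities of the introduction. In both, $Q$ is
the action on $V$ of an automorphism of $X$.

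\begin{lemma}\label{lem:eigen}
Suppose that for every $\eps\in(0,1)$ there is an ample class $A$ with
$(1-\eps)A\preceq QA$. Then $Q$ is quasi-unipotent.
\end{lemma}

\begin{proof}
Fix $\eps$ and a corresponding $A$. The operator $T=(1-\eps)Q^{-1}$ preserves $\preceq$
and satisfies $TA\preceq A$, so $T^jA\preceq A$ for all $j\geq0$. Given $E\in V$, apply
$T^j$ to \eqref{eq:unit} to obtain $-cA\preceq T^jE\preceq cA$, with $c$ independent of
$j$. Since the curves span $V^*$, the sequence $T^jE$ is bounded. The powers of $T$ are
therefore bounded, and each eigenvalue $\lambda$ of $Q^{-1}$ satisfies
$(1-\eps)|\lambda|\leq1$. Now let $\eps\to0$ and apply (D) to $Q^{-1}$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $Q$ is unipotent and $A\succeq0$, then for every integer $N\geq1$,
\[
NA\preceq2^\rho\sum_{l=0}^{\rho N}Q^lA.
\]
\end{lemma}

\begin{proof}
We have $Q^lA\succeq0$ for all $l$. For each $j\geq1$ the operator $Q^j$ is unipotent,
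so $(1-Q^j)^\rho A=0$. Expanding,
\[
A=\sum_{i=1}^\rho(-1)^{i+1}\binom{\rho}{i}Q^{ij}A
\preceq\sum_{i=1}^\rho\binom{\rho}{i}Q^{ij}A.
\]
Add these inequalities for $j=1,\dots,N$. For fixed $i$ the exponents $ij$ are distinct
and at most $\rho N$, so $\sum_{j=1}^NQ^{ij}A\preceq\sum_{l=0}^{\rho N}Q^lA$. The
binomial coefficients add up to at most $2^\rho$, and the claim follows.
\end{proof}

\begin{theorem}\label{th:main}
Right NC-ampleness of $\{(\LL_i)_{\gs_i}\}$ is equivalent to the following condition:
each $\gs_i$ is quasi-unipotent, and $\LL_{\ov m}$ is ample for $\ov m\gg0$.
\end{theorem}

\begin{proof}
Let $P^{\ov m}$ be the action of $\gs^{\ov m}$ on $V$. These operators commute, so they
are simultaneously triangularizable over $\mathbb C$. In particular, products and
quotients of quasi-unipotent ones are quasi-unipotent. By \eqref{eq:sheaves},
\begin{equation}\label{eq:classes}
D_{\ov m+\ov n}=D_{\ov m}+P^{\ov m}D_{\ov n}=D_{\ov n}+P^{\ov n}D_{\ov m}.
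\end{equation}

Assume that the collection is right NC-ample. By Proposition~\ref{prop:infinity},
$D_{\ov m}$ tends to infinity, and there is an $\ov m_0$ such that $\LL_{\ov m}$ is
ample for $\ov m\geq\ov m_0$. Fix $\ov n\geq\ov m_0$, so that $D_{\ov n}\succeq0$. Given
$\eps\in(0,1)$, choose $\ov m\geq\ov m_0$ with $D_{\ov n}\preceq\eps D_{\ov m}$. Then
\eqref{eq:classes} gives
\[
P^{\ov n}D_{\ov m}=D_{\ov m}+P^{\ov m}D_{\ov n}-D_{\ov n}\succeq(1-\eps)D_{\ov m}.
\]
By Lemma~\ref{lem:eigen}, $P^{\ov n}$ is quasi-unipotent for every $\ov n\geq\ov m_0$.
Hence so is $P^{\ov m_0+\ov e_i}(P^{\ov m_0})^{-1}$, which is the action of $\gs_i$.

Conversely, assume that each $\gs_i$ is quasi-unipotent and that $\LL_{\ov m}$ is ample
for $\ov m\geq\ov m_0$. Choose a positive multiple $\ov n$ of $\ov m_0$ for which
$Q=P^{\ov n}$ is unipotent, and let $A$ be the ample class $D_{\ov n}$. Given $N\geq1$,
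put $t=\rho N+1$. For all $\ov m\geq t\ov n+\ov m_0$, equation \eqref{eq:classes} and
Lemma~\ref{lem:sum} give
\[
D_{\ov m}=D_{t\ov n}+Q^tD_{\ov m-t\ov n}\succeq D_{t\ov n}
=\sum_{l=0}^{\rho N}Q^lA\succeq2^{-\rho}NA.
\]
Thus $D_{\ov m}$ tends to infinity, and the collection is right NC-ample by
Proposition~\ref{prop:infinity}.
\end{proof}

\begin{corollary}\label{cor:leftright}
For the collection $\{(\LL_i)_{\gs_i}\}$, left and right NC-ampleness coincide.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:invert} and Theorem~\ref{th:main}, left NC-ampleness means that each
$\gs_i^{-1}$ is quasi-unipotent and that $(\gs^{-\ov m})^*\LL_{\ov m}$ is ample for
$\ov m\gg0$. Quasi-unipotence is unchanged by inversion, and ampleness is unchanged by
pullback along an automorphism. So this is the condition of Theorem~\ref{th:main}.
\end{proof}

The proof of Theorem~\ref{th:intro} is complete, and we omit the words left and right
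from now on.

\section{Consequences for $\gs$-ampleness}\label{S:cons}

An invertible sheaf $\LL$ is \emph{$\gs$-ample} if the single bimodule $\LL_\gs$ is
NC-ample. In this case the criterion needs only one ample product, and the same
argument proves this sharper form.

\begin{corollary}[{\cite[Theorem~1.3]{Ke1}}]
The sheaf $\LL$ is $\gs$-ample if and only if $\gs$ is quasi-unipotent and
$\LL\otimes\gs^*\LL\otimes\dots\otimes(\gs^{n-1})^*\LL$ is ample for some $n>0$.
\end{corollary}

\begin{proof}
Necessity is part of Theorem~\ref{th:main}. For sufficiency, \eqref{eq:sheaves} allows
us to replace $n$ by a positive multiple, so we may assume that $P^n$ is unipotent. The
classes $D_{tn}=\sum_{l<t}P^{ln}D_n$ increase with $t$, and they tend to infinity by
Lemma~\ref{lem:sum}. Hence so does $D_{r+tn}=D_r+P^rD_{tn}$ for each $r=0,\dots,n-1$.
Now apply Proposition~\ref{prop:infinity}.
\end{proof}

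Keeler's proof that the tensor product of two twisted homogeneous coordinate rings of
$\gs$-ample sheaves is noetherian \cite[Corollary~3.5]{Ke2} depends on the following
geometric fact, whose right-handed form is due to Chan \cite{Chan}. With
Proposition~\ref{prop:infinity} it can be checked without studying eigenvalues on the
product.

\begin{corollary}
Suppose that $\LL$ is $\gs$-ample on $X$ and that $\calM$ is $\tau$-ample on a
projective scheme $Y$. Let $\pi_1,\pi_2$ be the projections from $X\times Y$. Then the
commuting pair $(\pi_1^*\LL)_{\gs\times1}$, $(\pi_2^*\calM)_{1\times\tau}$ is NC-ample.
\end{corollary}

\begin{proof}
Let $D_a$ and $E_b$ be the classes of the sheaves underlying $\LL_\gs^a$ and
$\calM_\tau^b$, and choose ample classes $A$ on $X$ and $B$ on $Y$. The class attached
to the pair in degree $(a,b)$ is $\pi_1^*D_a+\pi_2^*E_b$. Pullbacks of nef classes are
nef, so by Proposition~\ref{prop:infinity} we have, for each $c\in\NN$,
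\[
c\,(\pi_1^*A+\pi_2^*B)\preceq\pi_1^*D_a+\pi_2^*E_b\qquad\text{for }(a,b)\gg0.
\]
Since $\pi_1^*A+\pi_2^*B$ is ample, the same proposition on $X\times Y$ finishes the
proof.
\end{proof}

\end{document}
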